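\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}

\def\Tr{\textrm{Tr}\,}
\def\K{\mathcal{K}}
\def\A{\mathcal{S}}
\def\Seff{S_{eff}}
\def\half{\frac{1}{2}}
\def\vol{\textrm{vol}\,}
\def\bu{\mathbf{u}}
\def\av#1{\left\langle #1\right\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\allowdisplaybreaks
\title{\boldmath Uniform order on the fuzzy sphere beyond multi-trace approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We study the uniform order phase of the quartic scalar field theory on the fuzzy sphere, keeping the complete kinetic term. For symmetric two-cut distributions we show that the large moment behavior of the kinetic term effective action, so far chosen by hand, is $\frac14\log t_2$. We then derive the transition line between the uniform and non-uniform order phases at large negative mass parameter, $g\simeq|r|/(2N\log|r|)$, with errors uniform in the matrix size $N$. Finally, we prove that at any fixed $r$ and $g>0$ the order parameter of the uniform phase vanishes as $N\to\infty$ through even values. The uniform order phase and the triple point which multi-trace models display in this limit are thus absent from the full theory.
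}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}\label{sec_intro}

The fuzzy sphere \cite{madore} replaces functions on the sphere by $N\times N$ matrices and keeps the rotational symmetry intact. It is one of the few settings where a noncommutative field theory is defined nonperturbatively, by a finite dimensional integral.

The quartic scalar theory on this space has three phases. Two of them, the disorder and the uniform order phases, are familiar from the commutative theory. The third is the non-uniform order or striped phase \cite{gubser}, in which the eigenvalues of the field occupy both wells of the potential. Simulations \cite{martin,garcia,kovacik} find that the two ordered phases are separated by a roughly straight line, which ends in a triple point.

Analytical work has had to approximate the kinetic term, since it depends on the eigenvectors of the field. It has been expanded in multi-trace terms \cite{ocon,saemann} and partially resummed into a function of the second moment \cite{steinacker,poly,tekel,ST20}. \v Subjakov\'a and Tekel \cite{ST21} included the third and fourth moments and added by hand a logarithm governing the large moment regime. With a suitable coefficient of this term they obtained a triple point and a nearly straight transition line at $N=\infty$, and they asked for a direct calculation of the large moment behavior. A triple point has since been found also in an approximate model with a higher derivative kinetic term \cite{cubic}. Prekrat and Tekel \cite{PT26} have recently excluded an asymmetric phase in an exactly solvable model with a curvature term, but that model has no kinetic term and, as they point out, their argument does not extend to one.

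Our goal is to determine where the uniform order phase lies in the model with the complete kinetic term. We compute the coefficient left free in \cite{ST21} and we obtain the asymptotic form of the transition line, including its slope. The line is indeed almost straight, but its slope is proportional to $1/N$. We then show that in the large $N$ limit at fixed couplings, which is the limit described by the multi-trace models, there is no uniform order anywhere in the phase diagram. All three results are inequalities valid at finite $N$.

In Section \ref{sec2} we fix the model and recall the approximations we compare with. In Section \ref{sec3} we evaluate the angular integral in the large moment regime. In Section \ref{sec4} we use it to solve the model for large negative $r$ and to locate the transition. In Section \ref{sec5} we treat arbitrary couplings at large $N$, with one technical construction postponed to the appendix \ref{app}.

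\section{Matrix model of the fuzzy field theory}\label{sec2}

Let $L_i$ be the generators of $su(2)$ in the irreducible representation of dimension $N\geq2$ and let $X_i=L_i/N$. We write $\|M\|^2=\Tr M^\dagger M$, denote the operator norm by $\|\cdot\|_{op}$, and measure all volumes in the metric $\|\cdot\|$. The letters $C$ and $c$ stand for positive absolute constants, which may change from line to line.

The kinetic operator and the kinetic energy of a hermitian matrix are
\be
\K M=\sum_i[X_i,[X_i,M]]\ ,\qquad E(M)=\half\Tr M\K M=\half\sum_i\|[X_i,M]\|^2\ .
\ee
The eigenvalues of $\K$ are $l(l+1)/N^2$ with multiplicity $2l+1$, for $l=0,\ldots,N-1$. So $\sqrt{E}$ is a seminorm and $E(M)\leq\half\|M\|^2$. Averages $\av{\cdot}$ are taken with the weight $e^{-\A}dM$, where
\be\label{action}
\A=N\Big[E(M)+\half r\,\Tr M^2+g\,\Tr M^4\Big]\ ,\qquad g>0\ .
\ee
We denote $c_m=\Tr M^m/N$ and let $t_m$ be the corresponding central moments. The order parameter of the uniform order phase, or of the asymmetric one-cut solution, is $\av{|c_1|}$.

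The kinetic term effective action of a matrix $\Lambda$ is the Haar integral
\be\label{seff}
e^{-N^2\Seff(\Lambda)}=\int dU\,e^{-NE(U\Lambda U^\dagger)}\ .
\ee
Its expansion starts with $t_2/4$, so our $r$ and $g$ are those of \cite{ST21}. There, the large moment behavior is taken to be
\be\label{ansatz}
\Seff\simeq\half\log t_2+\alpha_0\log|t_4-2t_2^2|
\ee
with a free parameter $\alpha_0$. For $\alpha_0>-1/8$ this gives a transition between the ordered phases at $g\propto|r|^{8\alpha_0/(1+8\alpha_0)}$, which becomes straight as $\alpha_0\to\infty$. The second-moment model corresponds to $\alpha_0=0$.

The simulations \cite{garcia,kovacik} use the action $\Tr(\Phi[L_i,[L_i,\Phi]]+b\Phi^2+c\,\Phi^4)$ and the variables $\tilde b=b/N^{3/2}$, $\tilde c=c/N^2$. Setting $\Phi=M/\sqrt{2N}$ we find
\be\label{simul}
\tilde b=\sqrt N\,r\ ,\qquad \tilde c=4Ng\ .
\ee
The large $N$ limit at fixed $r,g$ is therefore different from the limit at fixed $\tilde b,\tilde c$. We will comment on both.

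\section{Angular integral in the large moment regime}\label{sec3}

Let $\Gamma$ be a hermitian matrix with $k$ eigenvalues equal to $1$ and $N-k$ equal to $-1$, and denote
\be
\nu=\frac kN\ ,\qquad p=k(N-k)\ ,\qquad \tau=\frac{2a^2}{N}\ .
\ee
In this section we show that for all $N$, $k$ and $a\geq1$ the {\bf effective action of a two-point spectrum} satisfies
\be\label{result1}
\Big|\Seff(a\Gamma)-\nu(1-\nu)\big(\log a^2+\tau\big)\Big|\leq2+\sqrt{2\tau}\ .
\ee
This is trivial for $k=0$ and $k=N$, so we take $0<k<N$.

\subsection{Lowest kinetic energy}

We first need the minimum of the integrand's exponent. We claim that
\be\label{iso}
NE(a\Gamma)\geq\tau p\ ,
\ee
with equality for the polar cap $\Gamma_0$, which is $+1$ on the $k$ highest eigenvectors of $L_3$. For $k=1$ this is the minimal variance of coherent states \cite{SV,vaidya}. The analogous bound on the plane is in \cite{GHS} and the local stability of the caps was studied in \cite{AJT}. We do not know of an earlier proof for general $k$.

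Let $P=(1+\Gamma)/2$. On $\mathbb C^N\otimes\mathbb C^2$ consider the projector on the larger total spin, known from the description of fuzzy monopoles \cite{bal},
\be
\Pi=\frac{N+1}{2N}+\sum_iX_i\otimes\sigma_i\ .
\ee
The eigenvalues $\epsilon_\alpha$ of $P\Pi P$ lie in $[0,1]$ and, since the Pauli matrices are traceless, they add up to $k+\nu$. Moreover
\be
\sum_\alpha\epsilon_\alpha(1-\epsilon_\alpha)=\|(1-P)\Pi P\|^2=2\sum_i\|(1-P)X_iP\|^2=2E(P)\ .
\ee
The left hand side is concave, so on the polytope $0\leq\epsilon_\alpha\leq1$, $\sum\epsilon_\alpha=k+\nu$ it is smallest at a vertex. At a vertex all the $\epsilon_\alpha$ but one are integers and the remaining one equals $\nu$. Thus $E(\Gamma)=4E(P)\geq2\nu(1-\nu)$, which is (\ref{iso}). For the cap, only one matrix element of $L_+$ connects the two eigenspaces. Its square is $k(N-k)$, which gives the equality.

\subsection{Integral over the orbit}

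We use two standard facts. Fix any $\Gamma_1$ on the orbit and let $\Gamma$ be Haar distributed. Then $\|\Gamma-\Gamma_1\|^2=8\sum_\alpha\sin^2\theta_\alpha$, where $\theta_\alpha$ are the $\min(k,N-k)$ principal angles between the positive eigenspaces. The variables $s_\alpha=\sin^2\theta_\alpha\in[0,1]$ have the Jacobi density, proportional to $\prod_{\alpha<\beta}(s_\alpha-s_\beta)^2\prod_\alpha s_\alpha^{|N-2k|}$ \cite{forrester}. This is also the density of the squared singular values of a matrix $\Xi$ distributed uniformly in
\be
\mathbb B=\big\{\Xi\in\mathbb C^{k\times(N-k)}:\|\Xi\|_{op}\leq1\big\}\ .
\ee
So we can replace $\|\Gamma-\Gamma_1\|^2$ by $8\|\Xi\|^2$. Second, $\vol\mathbb B=\pi^p/\prod_{i\leq k}\prod_{j\leq N-k}(i+j-1)$ \cite{hua}. Hence
\be\label{volB}
(\pi/N)^p\leq\vol\mathbb B\leq e^{N^2}(\pi/N)^p\ ,
\ee
where the upper bound follows from $1\leq e^{N^2-N\|\Xi\|^2}$ on $\mathbb B$.

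\subsubsection*{Upper bound on the effective action}

Take $\Gamma_1=\Gamma_0$. The event $\|\Xi\|_{op}\leq1/a$ has probability $a^{-2p}$, and on it $E(a\Gamma-a\Gamma_0)\leq2N$. By the triangle inequality and $p\leq N^2/4$,
\be
NE(a\Gamma)\leq\big(\sqrt{\tau p}+\sqrt2N\big)^2\leq\tau p+N^2\big(2+\sqrt{2\tau}\big)\ .
\ee
Restricting (\ref{seff}) to this event gives one half of (\ref{result1}).

\subsubsection*{Lower bound on the effective action}

For $0<\epsilon\leq1$, the bound (\ref{iso}) gives $NE(a\Gamma)\geq(1-\epsilon)\tau p+\epsilon NE(a\Gamma)$. On traceless matrices $0<\K<1$, so we can write the second piece as a Gaussian convolution,
\be\label{conv}
e^{-\epsilon NE(a\Gamma)}=({\det}'\K)^{-1/2}\ \mathbb E_G\,e^{-\half\epsilon N\|a\Gamma-G\|^2}\ .
\ee
Here ${\det}'$ omits the zero mode, and $G$ is $a(2\nu-1)$ times the identity plus a centered traceless Gaussian matrix with covariance $(\K^{-1}-1)/\epsilon N$. Since $l(l+1)\geq(l+1)^2/2$ for $l\geq1$,
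\be
\log{\det}'\K\geq N^2\int_0^1dx\,\log\frac x2\geq-2N^2\ .
\ee
For a given $G$, let $a\Gamma_1$ be a closest point of the orbit. Then $\|a\Gamma-G\|\geq\half a\|\Gamma-\Gamma_1\|$, and the Haar average of the exponential in (\ref{conv}) is at most
\be
\frac1{\vol\mathbb B}\int d\Xi\,e^{-\epsilon Na^2\|\Xi\|^2}\leq(\epsilon a^2)^{-p}\ .
\ee
Choosing $\epsilon=1/(1+\tau)$ we obtain
\be
\Seff(a\Gamma)\geq\nu(1-\nu)\big[\log a^2+\tau-1-\log(1+\tau)\big]-1\ .
\ee
Since $\log(1+\tau)\leq\sqrt\tau$, this gives the other half of (\ref{result1}).

\subsection{Comparison with the multi-trace models}

The result extends to cuts of finite width. Let $\Lambda=a\Gamma+F$ with $\|F\|^2\leq Nw^2$ and $a^2\geq2$. At every point of the orbit $\half E(a\Gamma)-E(F)\leq E(\Lambda)\leq2E(a\Gamma)+2E(F)$, with $E(F)\leq Nw^2/2$. Applying (\ref{result1}) at $a/\sqrt2$ and at $\sqrt2a$, we find for $N\geq a^2$
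\be
\big|\Seff(\Lambda)-\nu(1-\nu)\log a^2\big|\leq C(1+w^2)\ .
\ee
For a symmetric two-cut distribution with cuts of bounded width, $t_2\simeq a^2$ and $|t_4-2t_2^2|\simeq a^4$. The {\bf large moment behavior} at $N=\infty$ is therefore
\be
\Seff=\frac14\log t_2+O(1)\ ,\qquad\textrm{i.e.}\qquad\alpha_0=-\frac18\ .
\ee
The logarithmic growth assumed in \cite{ST21} is correct. Its coefficient is however half of that in the second-moment model, and $\alpha_0$ is exactly the value at which the transition line of (\ref{ansatz}) degenerates. As we will now see, the transition comes instead from the term $\tau$ in (\ref{result1}), which vanishes in the large $N$ limit.

\section{Large $r$ solution of the complete model}\label{sec4}

In this section $r\leq-8$ and $0<g\leq|r|/8$. The minima of the potential are at $\pm a$ with
\be
a^2=\frac{|r|}{4g}\geq2\ ,\qquad\tau=\frac{|r|}{2Ng}\ ,
\ee
and after dropping a constant $\A=N[E(M)+g\|M^2-a^2\|^2]$.

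\subsection{Free energies}

Let $Z_k$ be the integral of $e^{-\A}$ over matrices with exactly $k$ positive eigenvalues. The picture of competing vacua labeled by $k$ goes back to \cite{martin}. We will show that the {\bf free energies of all the sectors} are given by
\be\label{sectors}
\bigg|-\frac{\log Z_k}{N^2}-\half\log(N|r|)+\nu(1-\nu)\big(\log|r|-\tau\big)\bigg|\leq C\mathcal E\ ,\qquad\mathcal E=1+\sqrt\tau+\frac\tau{|r|}\ .
\ee

Write $M=a\Gamma+F$ with $\Gamma=\textrm{sign}\,M$. The matrix $F$ lies in the space of hermitian matrices commuting with $\Gamma$, of dimension $q=N^2-2p$. If $\lambda_\alpha$ are the eigenvalues of $M$ and $d_\alpha=|\lambda_\alpha|-a$, then $\|F\|^2=\sum d_\alpha^2$. A rotation mixing two eigenvectors of opposite sign moves $M$ in proportion to $\lambda_\alpha-\lambda_\beta$ and $\Gamma$ in proportion to $2$, so
\be
dM=J\,dF\,d\Gamma\ ,\qquad J=\prod_{\lambda_\alpha>0>\lambda_\beta}\Big(a+\frac{d_\alpha+d_\beta}2\Big)^2\ .
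\ee
Comparing small balls in $\Gamma$ and in $\Xi$ shows that $\int d\Gamma=8^p\,\vol\mathbb B$, which is $N^{-p}e^{O(N^2)}$ by (\ref{volB}).

\subsubsection*{Upper bound on $Z_k$}

With $a_-^2=(1-4/|r|)a^2\geq1$ we have
\begin{align}
g\|M^2-a^2\|^2&=g\sum_\alpha d_\alpha^2(|\lambda_\alpha|+a)^2\geq\frac{|r|}4\|F\|^2\ ,\nonumber\\
E(M)&\geq E(a_-\Gamma)-\frac{|r|}4E(F)\geq E(a_-\Gamma)-\frac{|r|}8\|F\|^2\ ,\\
J&\leq a^{2p}e^{N\sum|d_\alpha|}\leq a^{2p}\exp\Big(\frac{N|r|}{16}\|F\|^2+\frac{4N^2}{|r|}\Big)\ .\nonumber
\end{align}
What remains is the Gaussian integral of $e^{-N|r|\|F\|^2/16}$ and the angular integral (\ref{seff}), so
\be\label{Zup}
Z_k\leq e^{CN^2}(N|r|)^{-q/2}N^{-p}a^{2p}\,e^{-N^2\Seff(a_-\Gamma)}\ .
\ee

\subsubsection*{Lower bound on $Z_k$}

We keep only $0\leq d_\alpha\leq|r|^{-1/2}$. In this region, with $a_+^2=(1+1/|r|)a^2$,
\be
J\geq a^{2p}\ ,\qquad g\|M^2-a^2\|^2\leq\frac94N\ ,\qquad E(M)\leq E(a_+\Gamma)+N\ .
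\ee
The region is a product of two operator norm balls of radius $\half|r|^{-1/2}$. The unit operator norm ball of $m\times m$ hermitian matrices has volume at least $(c/m)^{m^2/2}$, because it carries at least half of the Gaussian measure $e^{-Cm\|G\|^2}dG$ when $C$ is large. Therefore
\be\label{Zlow}
Z_k\geq e^{-CN^2}(N|r|)^{-q/2}N^{-p}a^{2p}\,e^{-N^2\Seff(a_+\Gamma)}\ .
\ee
We now insert (\ref{result1}) in (\ref{Zup}) and (\ref{Zlow}). The powers of $a$ cancel and we arrive at (\ref{sectors}).

\subsection{Uniform to non-uniform order phase transition}

All the sectors in (\ref{sectors}) change their order at the same place, $\tau=\log|r|$. This gives the {\bf transition line}
\be\label{line}
g_*(r)=\frac{|r|}{2N\log|r|}
\ee
in the following sense. Fix $0<\eta<1$ and let $r\to-\infty$, with $N\geq2$ and $0<g\leq|r|/8$ depending on $r$ in an arbitrary way. Then
\begin{align}\label{result2}
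\av{|c_1|}/a&\to1&&\textrm{if }\ g\leq(1-\eta)g_*\ ,\nonumber\\
\av{|c_1|}/a-m_N&\to0&&\textrm{if }\ g\geq(1+\eta)g_*\ ,
\end{align}
where $m_N=0$ for even $N$ and $m_N=1/N$ for odd $N$. In the first case almost all the eigenvalues are in one well, and in the second they are split evenly.

To see this, put $\Delta=\log|r|-\tau$. It is negative in the first case and positive in the second, and in both $|\Delta|\geq\half\eta\max(\tau,\log|r|)$. Hence $|\Delta|\to\infty$ and $\mathcal E/|\Delta|\to0$. For any $\theta>0$, the sectors in which $\nu(1-\nu)$ is further than $\theta$ from its minimum (first case) or maximum (second case) have total probability at most
\be
(N+1)\,e^{-N^2(\theta|\Delta|-2C\mathcal E)}\to0\ .
\ee
So $\av{|2\nu-1|}$ approaches $1$ or $m_N$, respectively.

It remains to use $|c_1-a(2\nu-1)|\leq\|F\|/\sqrt N$. Inserting the factor $e^{N|r|\|F\|^2/32}$ in the integral changes only the constant in (\ref{Zup}), so the average of this factor is at most $e^{CN^2\mathcal E}$. Jensen's inequality gives $\av{\|F\|^2}/N\leq C\mathcal E/|r|\leq Ca^2/|r|$, and (\ref{result2}) follows.

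At any given $N$ the line (\ref{line}) is straight up to a logarithm, with no parameter to adjust. In the variables (\ref{simul}) it reads $|\tilde b|/\tilde c=\half\sqrt N\log(|\tilde b|/\sqrt N)$ and applies for $|\tilde b|\gg\sqrt N$, far from the triple point.

\section{Large $N$ limit at general couplings}\label{sec5}

\subsection{General idea}

The line (\ref{line}) falls on the axis $g=0$ as $N\to\infty$. This still leaves room for a uniform order phase at moderate values of $r$, where the multi-trace models place their triple point. We now exclude it. Denote
\be
\omega=\sqrt{r^2+16g}\ ,\qquad\bar a^2=\frac\omega{4g}\ .
\ee
For every even $N=2n\geq4$, every real $r$ and $0<g\leq N^2$ we will prove the {\bf bound on the order parameter}
\be\label{result3}
\av{|c_1|}\leq C\,\bar a\left(\frac{\log N}{Ng\,\log(1+1/\omega)}\right)^{1/8}\ .
\ee

The matrices $X_i$ almost commute, a fact which also underlies the string mode description of the theory \cite{strings}. As a result, one fuzzy sphere is hard to tell from two coincident spheres of half the dimension. On the doubled sphere, the quartic term couples the two diagonal blocks of $M$ antiferromagnetically through the off-diagonal block. We show that this coupling is reflection positive and apply the Gaussian domination argument of Fr\"ohlich, Simon and Spencer \cite{FSS}. It forces the traces of the two blocks to cancel, provided the off-diagonal block has few small singular values, which we check last.

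\subsection{Comparison with the doubled sphere}

Let $Y_i$ be the $n$ dimensional generators, multiplied by the positive number for which $\sum_iY_i^2$ has the same value $y=(1-N^{-2})/4$ as $\sum_iX_i^2$. In the appendix \ref{app} we construct an orthonormal basis of $\mathbb C^N$ in which
\be\label{close}
X_i'=\begin{pmatrix}Y_i&0\\0&Y_i\end{pmatrix}\qquad\textrm{satisfy}\qquad\sum_i\|X_i'-X_i\|^2\leq C\log N\ .
\ee
In this basis, and for a number $\delta>0$ to be chosen at the end, we write
\be
M=\begin{pmatrix}A_1&B\\B^\dagger&A_2\end{pmatrix},\quad R_1=\frac1{BB^\dagger+\delta}\ ,\quad R_2=\frac1{B^\dagger B+\delta}\ ,\quad\phi=\frac\delta n\Tr R_1=\frac\delta n\Tr R_2\ .
\ee
The quantity $\phi\in[0,1]$ measures the fraction of singular values of $B$ below $\sqrt\delta$. Let $\A'$ be the action (\ref{action}) with $X_i'$ in place of $X_i$, and let
\be
\A''=\A'-\omega\delta Nn\,\phi\ .
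\ee
We denote the corresponding averages by $\av\cdot'$ and $\av\cdot''$. The quartic term justifies all the integrations by parts below.

\subsubsection*{Second moment}

For each of the three actions, the derivative along the dilation $M\to e^sM$ has average $N^2$. The kinetic term and $-\phi$ contribute nonnegative amounts and $c_4\geq c_2^2$, so $r\av{c_2}+4g\av{c_2}^2\leq1$. Thus $\av{c_2}\leq(\omega-r)/8g$, and in all three models
\be\label{c2}
\av{c_2}\leq\bar a^2\ ,\qquad r+12g\av{c_2}\leq2\omega\ .
\ee

\subsubsection*{Relative entropy}

Let $Z,Z'$ be the partition functions and $H$ the relative entropy of the original model with respect to the doubled one. By Jensen's inequality,
\be
H=\av{\A'-\A}+\log\frac{Z'}Z\leq\av{\A'-\A}+\av{\A-\A'}'\ .
\ee
With $D_i=X_i'-X_i$ we have
\be\label{diff}
\A'-\A=N\sum_i\Big(\Tr D_i[M,[M,X_i]]+\half\|[D_i,M]\|^2\Big)\ .
\ee
The matrices $\av{[M,[M,X_i]]}$ form a vector operator in an irreducible representation, so they equal $\beta X_i$. Tracing with $X_i$ shows that $\beta\geq0$. Since $X$ and $X'$ have the same norm, $\sum_i\Tr D_iX_i=-\half\sum_i\|D_i\|^2$, and the first term in (\ref{diff}) has a nonpositive average. The second is at most $2\,\Tr D_i^2M^2$, and $\av{M^2}$ is $\av{c_2}$ times the identity by Schur's lemma. Hence $\av{\A'-\A}\leq2N\bar a^2\sum_i\|D_i\|^2$.

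The same argument applies to $\av{\A-\A'}'$, because the symmetry $SU(2)\times U(2)$ of the doubled model acts irreducibly on $\mathbb C^n\otimes\mathbb C^2$. The condition $g\leq N^2$ ensures $N\bar a^2\geq1$, so
\be\label{h}
h:=\frac{H+\log2}{N^2}\leq C\bar a^2\,\frac{\log N}N\ .
\ee
We will transfer estimates to the original model using another form of Jensen's inequality,
\be\label{transfer}
\av f\leq H+\log\av{e^f}'\ .
\ee

\subsection{Reflection positivity}

The part of $\A'/N$ which involves $B$ is
\begin{align}\label{Bpart}
&(2y+r)\Tr BB^\dagger-2\sum_i\Tr Y_iBY_iB^\dagger+2g\,\Tr(BB^\dagger)^2\nonumber\\
&\qquad+4g\,\Tr\big(A_1^2BB^\dagger+A_2^2B^\dagger B+A_1BA_2B^\dagger\big)\ .
\end{align}
Write $B=U\Sigma V^\dagger$ with $\Sigma$ positive and diagonal. Under the flat measure, $U$ and $V$ can be taken independent and Haar distributed. We fix $\Sigma$ and group the other variables as
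\be
z=(A_1,U)\ ,\qquad z'=(-A_2,V)\ .
\ee
For a pair $(A,U)$ define
\begin{align}
s(A,U)&=N\Big[\half\sum_i\|[Y_i,A]\|^2+\Tr\Big(\half rA^2+gA^4+4g\,U^\dagger A^2U\Sigma^2\Big)\Big]\ ,\\
\bu(A,U)&=\Big(\sqrt{4gN}\,\Sigma^{1/2}U^\dagger AU\Sigma^{1/2},\ \sqrt{2N}\,\Sigma^{1/2}U^\dagger Y_iU\Sigma^{1/2}\Big)\ ,
\end{align}
where $\bu$ is a vector in the euclidean space of four hermitian matrices. Since $s$ is even in $A$, we have $\A'=s(z)+s(z')-\bu(z)\cdot\bu(z')$ up to a function of $\Sigma$. The distribution at fixed $\Sigma$, which is the same for $\A'$ and $\A''$, is thus proportional to
\be\label{RP}
e^{-\half|\bu(z)-\bu(z')|^2}d\rho(z)\,d\rho(z')\ ,\qquad d\rho=e^{-s+\half|\bu|^2}dA\,dU\ ,
\ee
and $\rho$ is a finite measure.

Let $\mu$ be the standard Gaussian measure. For any bounded function $f$ and any vector $\xi$,
\be
\iint d\rho\,d\rho\ f(z)\overline{f(z')}\,e^{-\half|\bu(z)-\bu(z')-\xi|^2}=\int d\mu(\chi)\,e^{-i\chi\cdot\xi}\,\bigg|\int d\rho\,f\,e^{i\chi\cdot\bu}\bigg|^2\ .
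\ee
Setting $\xi=0$ gives a nonnegative number, and for $f=1$ the integral is largest at $\xi=0$. So the averages at fixed $\Sigma$ satisfy
\be\label{GD}
\av{f(z)\overline{f(z')}}_\Sigma\geq0\ ,\qquad\av{e^{\xi\cdot(\bu(z)-\bu(z'))}}_\Sigma\leq e^{|\xi|^2/2}\ .
\ee

For real $t$, take the first component of $\xi$ to be $t(4gN)^{-1/2}\Sigma(\Sigma^2+\delta)^{-1}$ and the others zero. Then $|\xi|^2\leq t^2\phi/8g\delta$ and $\xi\cdot(\bu(z)-\bu(z'))=tT$, where
\be
T=\Tr M-\delta\,\Tr(A_1R_1+A_2R_2)\ .
\ee
Using both signs of $t$ we get $\av{\exp(t|T|-t^2\phi/16g\delta)}'\leq2$. We insert this in (\ref{transfer}) and optimize over $t>0$, which gives $\av{|T|}\leq N\sqrt{h\av\phi/4g\delta}$. The Cauchy--Schwarz inequality gives $|\Tr M-T|\leq N\sqrt{c_2\phi}$. Together with (\ref{c2}),
\be\label{c1phi}
\av{|c_1|}\leq\bar a\,\sqrt{\av\phi}\,\bigg(1+\sqrt{\frac h{\omega\delta}}\bigg)\ .
\ee

\subsection{Small singular values}

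We now bound $\phi$, first in the model $\A''$. Let $\Psi_\alpha$ be an orthonormal basis of complex $n\times n$ matrices which diagonalizes $\K'=\sum_i[Y_i,[Y_i,\cdot\,]]$, with eigenvalues $\kappa_\alpha$. Let $\partial_\alpha$ be the derivative with respect to the complex coefficient of $\Psi_\alpha$ in $B$, and put
\be
\gamma_\alpha=\frac1{\kappa_\alpha+3\omega}\ ,\qquad\gamma=\frac1{n^2}\sum_\alpha\gamma_\alpha\geq\frac13\log\Big(1+\frac1\omega\Big)\ .
\ee
The inequality holds because the eigenvalue with multiplicity $2l+1$ is at most $l(l+1)/(n^2-1)\leq3l^2/n^2$, so that $\gamma\geq\int_0^1dx/(3x+3\omega)$.

The function $\Omega=\Tr\log(BB^\dagger+\delta)$ satisfies
\be\label{Omega}
\sum_\alpha|\bar\partial_\alpha\Omega|^2=\|R_1B\|^2\leq\frac{n\phi}\delta\ ,\qquad\partial_\alpha\bar\partial_\alpha\Omega=\delta\,\Tr R_1\Psi_\alpha R_2\Psi_\alpha^\dagger\ .
\ee
We will estimate the two sides of the Schwinger--Dyson equation
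\be\label{SD}
\sum_\alpha\gamma_\alpha\av{\partial_\alpha\bar\partial_\alpha\Omega}''=\sum_\alpha\gamma_\alpha\av{\bar\partial_\alpha\Omega\;\partial_\alpha\A''}''\ .
\ee

\subsubsection*{Left hand side}

Since $\K'\Psi=2y\Psi-2\sum_iY_i\Psi Y_i$, we have a convergent series $(\K'+3\omega)^{-1}\Psi=\sum_Iw_IY_I\Psi Y_I^\dagger$, where $Y_I$ runs over products of the $Y_i$ and $w_I>0$. Therefore
\be
Q(R_1,R_2):=\sum_\alpha\gamma_\alpha\Tr R_1\Psi_\alpha R_2\Psi_\alpha^\dagger=\sum_Iw_I\,\Tr(R_1Y_I)\,\overline{\Tr(R_2Y_I)}\ .
\ee
Split $R_1$ and $R_2$ into $\phi/\delta$ times the identity and a traceless part. The mixed terms in $Q$ vanish, since a rotation invariant linear functional is a multiple of the trace. At fixed $\Sigma$ the two traceless parts are the same function of $z$ and of $z'$, so their contribution has a nonnegative average by (\ref{GD}). As $Q(1,1)=n^2\gamma$, the left hand side of (\ref{SD}) is at least $n^2\gamma(\av\phi'')^2/\delta$.

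\subsubsection*{Right hand side}

Integration by parts gives $\av{|\partial_\alpha\A''|^2}''=\av{\partial_\alpha\bar\partial_\alpha\A''}''$. The quadratic terms in (\ref{Bpart}) contribute $N(\kappa_\alpha+r)$ to this second derivative. With $\Psi=\Psi_\alpha$, the quartic terms contribute $N$ times
\begin{align}
&4g\,\Tr\big[(A_1^2+BB^\dagger)\Psi\Psi^\dagger+(A_2^2+B^\dagger B)\Psi^\dagger\Psi+A_1\Psi A_2\Psi^\dagger\big]\nonumber\\
&\qquad\leq6g\,\Tr\big[(A_1^2+BB^\dagger)\Psi\Psi^\dagger+(A_2^2+B^\dagger B)\Psi^\dagger\Psi\big]\ .
\end{align}
By rotation invariance, the last expression has average $12g\av{c_2}''$. Finally $n\phi=\delta\,\partial\Omega/\partial\delta$, so (\ref{Omega}) and $\delta R_{1,2}\leq1$ give
\be
\partial_\alpha\bar\partial_\alpha(n\phi)=\Tr\big(\delta R_1\Psi R_2\Psi^\dagger-\delta^2R_1^2\Psi R_2\Psi^\dagger-\delta^2R_1\Psi R_2^2\Psi^\dagger\big)\geq-\frac1\delta\ .
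\ee
The extra term in $\A''$ thus contributes at most $N\omega$. Using (\ref{c2}) we obtain $\av{|\partial_\alpha\A''|^2}''\leq N/\gamma_\alpha$. By the Cauchy--Schwarz inequality, the right hand side of (\ref{SD}) is at most $\sqrt{n\av\phi''/\delta}\,\sqrt{Nn^2\gamma}$.

\subsubsection*{Bound on the order parameter}

The two estimates give $\av\phi''\leq(2\delta/\gamma)^{1/3}$. Jensen's inequality gives $\log\av{e^{\omega\delta Nn\phi}}'\leq\omega\delta Nn\av\phi''$, and so by (\ref{transfer})
\be
\av\phi\leq\Big(\frac{2\delta}\gamma\Big)^{1/3}+\frac{2h}{\omega\delta}\ .
\ee
We put $\varepsilon=h/\omega\gamma$ and choose $\delta=\gamma\varepsilon^{3/4}$. Then $h/\omega\delta=\varepsilon^{1/4}$ and $\av\phi\leq4\varepsilon^{1/4}$. For $\varepsilon\leq1$, (\ref{c1phi}) becomes $\av{|c_1|}\leq4\bar a\,\varepsilon^{1/8}$, and for $\varepsilon>1$ this follows from (\ref{c2}). Finally (\ref{h}) gives $\varepsilon\leq C\log N/(Ng\gamma)$, which proves (\ref{result3}).

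\subsection{Phase diagram and triple point}

At fixed $r$ and $g>0$, the bound (\ref{result3}) gives $\av{|c_1|}\to0$. There is no point of the phase diagram where a solution with $c_1\neq0$ dominates the large $N$ integral. Consequently there is {\bf no uniform order phase and no triple point at $g>0$} in this limit. For bounded $r$ and $g$, the ratio $\av{|c_1|}/\bar a$ can stay away from zero only if $g=O(\log N/N)$.

The bound also applies in the scaling (\ref{simul}) of the simulations. At fixed $\tilde b$ and $\tilde c$ we have $\omega^2=(\tilde b^2+4\tilde c)/N$, the two logarithms in (\ref{result3}) cancel, and along even $N$
\be\label{wedge}
\limsup_{N\to\infty}\frac{\av{|c_1|}}{\bar a}\leq C\,\tilde c^{-1/8}\qquad\textrm{for every }\tilde b\ .
\ee
For $\tilde b<0$ we have $\bar a/a=(1+4\tilde c/\tilde b^2)^{1/4}$. A phase with $|c_1|$ comparable to $a$ therefore cannot fill a whole wedge $\tilde c<\textrm{const}\cdot|\tilde b|$ at $N=\infty$, as an extrapolation of the straight line of \cite{garcia} would suggest. On the other hand, (\ref{wedge}) says nothing at small $\tilde c$ and does not conflict with the estimate $\tilde c=0.020\pm0.001$ for the triple point in \cite{kovacik}.

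\section{Conclusions}\label{sec_conclusions}

We have studied the uniform order phase on the fuzzy sphere without approximating the kinetic term. The effective action of a widely split symmetric two-cut distribution grows as $\frac14\log t_2$, which fixes the free coefficient of \cite{ST21} to $\alpha_0=-1/8$. The nearly straight transition line is given at large $|r|$ by $g=|r|/(2N\log|r|)$. It results from a balance between the entropy of the split eigenvalues and the energy of a single domain wall.

The wall energy is suppressed by $1/N$ and is lost in the limit in which multi-trace models are solved. We have shown that in this limit the complete model has no uniform order at any $g>0$. No choice of higher multi-trace terms which produces such a phase can therefore be exact.

Several questions remain open. The bound (\ref{result3}) was proved only for even $N$, we have not evaluated its constant, and it does not exclude metastable asymmetric solutions. We have not computed the line between the two symmetric phases. Nor have we located the triple point at finite $N$, or decided whether it stays at a nonzero $\tilde c$ as $N\to\infty$. The last question requires the domain wall free energy at small $|r|$, where the wall is no longer sharp.

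\appendix
\section{Technical details for the doubled sphere}\label{app}

This appendix contains the proof of (\ref{close}). We construct orthonormal bases of localized vectors for both representations and then match them.

We work in $L^2(S^3)$, where $S^3$ is the unit sphere in $\mathbb C^2$ with normalized measure. Let $V_m$ be the $m$ dimensional space of homogeneous polynomials of degree $m-1$ in $u_1,u_2$, and let $x_i(u)=u_\alpha(\sigma_i)_{\alpha\beta}\bar u_\beta$ be the Hopf map to $S^2$. The generators act on $V_N$ as $L_i=\half u_\alpha(\sigma_i)_{\alpha\beta}\partial_\beta$. Multiplication by $x_i$ followed by projection on $V_N$ is the operator $\hat x_i=2L_i/(N+1)$.

\subsubsection*{Localized basis}

Let $f\neq0$ be homogeneous of degree $N-m$. Let $P$ and $P_+$ be the projectors on $fV_m\subset V_N$ and on $fV_{m+1}$. Then $u_\beta P=P_+u_\beta P$, and since $\sum|u_\alpha|^2=1$,
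\be
\sum_\alpha\|(1-P)\bar u_\alpha P_+\|^2=\sum_\alpha\|\bar u_\alpha P_+\|^2-\sum_\alpha\|u_\alpha P\|^2=(m+1)-m=1\ .
\ee
Writing $(1-P)\bar u_\alpha u_\beta P=(1-P)\bar u_\alpha P_+\,u_\beta P$, we get $\sum_{\alpha\beta}\|(1-P)\bar u_\alpha u_\beta P\|^2\leq1$. By the orthogonality of the Pauli matrices, the integral kernel $K$ of $P$ then satisfies
\be
\iint du\,dv\,|x(u)-x(v)|^2|K(u,v)|^2=2\sum_i\|(1-P)x_iP\|^2\leq4\ .
\ee
Since $\int dv\,K(v,v)=m$, there is a point $v$ with $K(v,v)>0$ for which the unit vector $e(u)=K(u,v)/\sqrt{K(v,v)}$ obeys
\be
\int du\,|x(u)-x(v)|^2|e(u)|^2\leq\frac4m\ .
\ee
The orthogonal complement of $e$ in $fV_m$ consists of the polynomials vanishing at $v$. As $f(v)\neq0$, it equals $f\cdot(v_2u_1-v_1u_2)V_{m-1}$, which is a space of the same form. We can thus start from $f=1$, $m=N$ and iterate. This is a deterministic version of the sampling algorithm for determinantal processes in \cite{HKPV}. We obtain an orthonormal basis $e_\alpha$ of $V_N$ and points $y_\alpha\in S^2$ with
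\be\label{spread}
\sum_\alpha\int du\,|x-y_\alpha|^2|e_\alpha|^2\leq\sum_{m=1}^N\frac4m\leq b_N:=4(1+\log N)\ .
\ee
Projecting $(x_i-y_{\alpha,i})e_\alpha$ on $V_N$ does not increase its norm. So the triple $\hat x_i$ is within distance $\sqrt{b_N}$ of the triple of diagonal matrices with entries $y_{\alpha,i}$.

\subsubsection*{Matching}

Two copies of the same construction give a basis $e_\beta'$ of $V_n\oplus V_n$ and points $y_\beta'$ for which the sum (\ref{spread}) is at most $2b_N$. The corresponding triple $\hat x_i'$ is within $\sqrt{2b_N}$ of the diagonal matrices with entries $y'_{\beta,i}$.

By $SU(2)$ invariance, $\sum_\alpha|e_\alpha(u)|^2=\sum_\beta|e'_\beta(u)|^2=N$ for all $u$. The matrix
\be
\pi_{\alpha\beta}=\frac1N\int du\,|e_\alpha|^2|e_\beta'|^2
\ee
is therefore doubly stochastic. Using $|y_\alpha-y'_\beta|^2\leq2|x-y_\alpha|^2+2|x-y'_\beta|^2$ under the integral gives $\sum\pi_{\alpha\beta}|y_\alpha-y_\beta'|^2\leq6b_N$. By Birkhoff's theorem $\pi$ is an average of permutations, so after relabeling $\sum_\alpha|y_\alpha-y_\alpha'|^2\leq6b_N$.

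We identify the two spaces by $e'_\alpha\mapsto e_\alpha$. The distance between the triples $\hat x$ and $\hat x'$ is then at most $(1+\sqrt6+\sqrt2)\sqrt{b_N}\leq5\sqrt{b_N}$. Now $X=\frac{N+1}{2N}\hat x$, and $X'$ is the positive multiple of $\hat x'$ with the same norm as $X$. Rescaling one vector to the length of another at most doubles their distance, so $\sum_i\|X_i'-X_i\|^2\leq100\,b_N$. This is (\ref{close}).

\end{document}
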